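# A short proof of global existence for degenerate porous media flow with dynamic capillary pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Milišić's global existence theorem for the degenerate pseudoparabolic equation $\partial_tS=\operatorname{div}\big(a(S)\nabla(\partial_t\beta(S)-P_c(S))\big)$ with time-dependent mixed boundary conditions. We apply the Galerkin method to an effective pressure instead of the saturation. The coefficients then need no regularization, the approximate saturations stay in $(0,1)$, and one test function and one passage to the limit suffice. The proof works in every space dimension.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain whose boundary is split into disjoint measurable parts $\partial_D\Omega$ and $\partial_N\Omega$. Fix $T>0$ and set
$$
Q=\Omega\times(0,T),\qquad \Gamma_N=\partial_N\Omega\times(0,T),\qquad V=\{\varphi\in H^1(\Omega):\varphi=0\text{ on }\partial_D\Omega\}.
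$$
Write $\kappa=-P_c'$ and $\beta(s)=\int_0^s\tau$. The problem for the saturation $S$ is
$$
\begin{gathered}
\partial_tS=\operatorname{div}J,\qquad J=a(S)\big(\nabla\partial_tu+\kappa(S)\nabla S\big),\qquad u=\beta(S),\\
S=S_D\ \text{ on }\partial_D\Omega,\qquad -J\cdot\nu=R_0\,\sigma(S)\ \text{ on }\partial_N\Omega,\qquad S(0)=S_0 .
\end{gathered}
\tag{1}
$$
We take the hypotheses of Milišić [8].

**(H1)–(H3)** The coefficients are
$$
a(s)=\frac{s^\mu(1-s)^\lambda}{s^\mu+(1-s)^\lambda},\qquad
\tau(s)=\frac{s^\mu}{s^\mu+(1-s)^\lambda}\Big[T_M+\frac{(1-s)^\lambda}{s^\gamma}\Big],\qquad
\kappa(s)=\frac{g(s)}{s^{\beta_1}}+\frac{h(s)}{(1-s)^{\beta_2}}.
$$
Here $T_M>1$, $0<\beta_1\le\gamma<\mu$, $0<\beta_2\le\lambda$, and $g,h$ are smooth and positive on $[0,1]$.

**(H4)** $S_D\in C^1([0,T];H^1(\Omega))$, $\partial_tS_D\in L^\infty(Q)$, and $\varepsilon_0\le S_D\le1-\varepsilon_0$ for some $\varepsilon_0\in(0,\frac12)$. Also $S_0\in H^1(\Omega)$ and $0\le S_0\le 1$.

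**(H5)** $R_0\in C^1(\overline{\Gamma_N})$ and $\sigma\in C_c^\infty(0,1)$.

**(H6)** $\gamma,\lambda>2$ and $\int_\Omega\big(S_0^{2-\gamma}+(1-S_0)^{2-\lambda}\big)<\infty$.

The initial and boundary data are understood to be compatible:
$$
S_0-S_D(0)\in V. \tag{C}
$$
This condition is not displayed in [8], but it is used there to bound the Galerkin initial data in $H^1$. It is also necessary for a weak solution to exist; see the remark at the end of the paper.

With $\theta_n=\min\{1,2/n\}$, our condition on the exponents is
$$
2\mu<\beta_1+(1+\theta_n)(\gamma-2),\qquad 2\lambda<\beta_2+(1+\theta_n)(\lambda-2). \tag{E}
$$

**Theorem.** *Let $n\ge1$ and assume (H1)–(H6), (C) and (E). Then there is $S\in L^2(0,T;H^1(\Omega))$, with $0<S<1$ a.e., such that $u=\beta(S)$ satisfies*
$$
\begin{gathered}
u\in H^1(Q)\cap L^\infty(0,T;H^1(\Omega)),\qquad u-\beta(S_D)\in L^2(0,T;V),\\
\nabla\partial_tu\in L^m(Q)\ \text{ for some } m\in(1,2),\qquad \sqrt{a(S)}\,\nabla\partial_tu\in L^2(Q).
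\end{gathered}
$$
*The field $J$ defined in (1) belongs to $L^2(Q)$, and for all $\varphi\in H^1(0,T;V)$ with $\varphi(T)=0$,*
$$
-\int_QS\,\partial_t\varphi-\int_\Omega S_0\,\varphi(0)+\int_QJ\cdot\nabla\varphi+\int_{\Gamma_N}R_0\,\sigma(S)\,\varphi=0. \tag{2}
$$

This contains the main theorem of [8] (Theorem 1 there), together with the integrability of the mixed derivative obtained in its proof. Indeed, (E) reads
$$
\begin{aligned}
&\mu<\tfrac56\gamma+\tfrac12\big(\beta_1-\tfrac{10}3\big),\quad \lambda<3\beta_2-10 &&\text{if } n=3,\\
&\mu<\gamma+\tfrac12(\beta_1-4),\quad \beta_2>4 &&\text{if } n\le2.
\end{aligned}
$$
For $n=1,3$ these inequalities are assumed in [8]. For $n=2$, [8] assumes $\beta_2>4$ and $\mu<\rho\gamma+\frac12(\beta_1-4\rho)$ with $\rho=1-1/p<1$. This implies (E) because $\gamma>2$.

### Previous work

Mikelić [7] proved global existence for Richards' equation with constant $\tau$, using an entropy whose second derivative is the reciprocal of the mobility. Degenerate two-phase models were treated by Cancès, Choquet, Fan and Pop [1], and by Cao and Pop [2], who allowed a strictly positive, saturation-dependent $\tau$. Milišić [8] proved the theorem for $n\le3$. I know of no other proof in that generality.

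Daus, Milišić and Zamponi [3] later treated a multicomponent version, with constant Dirichlet data on the whole boundary and initial data bounded away from $0$ and $1$. They use time discretization, an elliptic regularization and the Leray–Schauder theorem. Jüngel, Milišić and Xhahysa [6] analyse a finite-volume scheme for that system.

### What is new

The contribution of this note is the proof. We introduce the effective pressure
$$
q=\partial_t\beta(S)+H'(S),\qquad H''=\kappa+\tau/a,
$$
and require $q$, minus its boundary datum, to lie in a finite-dimensional space. The saturation is not projected; it solves an ordinary differential equation. The one nonlinear test function that we need is then admissible in the Galerkin equations by construction.

| | Proof in [8] | This proof |
|---|---|---|
| Coefficients | regularized and extended to $\mathbb R$ | unchanged |
| Passages to the limit | two | one |
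| A priori estimates | one Galerkin estimate, then two coupled estimates | one estimate |
| Bounds $0\le S\le1$ | recovered in the limit from a case analysis of regularized entropies | hold for every approximation |

Several ideas are borrowed. The part $\tau/a$ of $H''$ is the entropy of [7, 8]. The treatment of the boundary flux in Step 2 and the interpolation in Step 4 follow [8], and both are proved in full here. Using an entropy variable as the unknown is the principle of the boundedness-by-entropy method [5], and [3] uses such a variable containing a discrete form of $\partial_t\beta(S)$. Projecting only one of two unknowns is familiar from compressible flow [4].

We use only textbook results: the Picard–Lindelöf theorem in a Banach space, Gronwall's lemma, and the Sobolev, Rellich and trace theorems.

## 2. Elementary bounds and one identity

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds on $(0,1)$, up to constants. Put $\omega(i,j)=s^{-i}(1-s)^{-j}$ and $b=\beta_1+\gamma-\mu$. The coefficients are smooth on $(0,1)$, and
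$$
1/a\asymp\omega(\mu,\lambda),\qquad 1/\tau\asymp\omega(\mu-\gamma,0),\qquad \kappa\asymp\omega(\beta_1,\beta_2).
$$
The existence proof uses nothing else about their form. In particular, it does not use monotonicity of $\tau$.

It follows that $\tau/a\asymp\omega(\gamma,\lambda)$ and $\tau\kappa\asymp\omega(b,\beta_2)$. Since $\theta_n\le1$, (E) gives $2(\mu-\gamma)<\beta_1-4$ and $\beta_2>4$. Hence
$$
4<b<\gamma,\qquad 4<\beta_2\le\lambda,\qquad 0<\mu-\gamma<\gamma-2 .
$$
Define $H$ and $G$ on $(0,1)$ by
$$
H''=\kappa+\tau/a,\quad H(\tfrac12)=1,\quad H'(\tfrac12)=0,\qquad\quad G=\omega\big(\tfrac b2-1,\tfrac{\beta_2}2-1\big).
$$
Then $H\ge1$ is convex and $H''\asymp\omega(\gamma,\lambda)$. Integrating gives $|H'|\lesssim\omega(\gamma-1,\lambda-1)$ and $H\asymp\omega(\gamma-2,\lambda-2)$. In particular, $H\to\infty$ at $0$ and at $1$. Comparing exponents, we obtain
$$
\begin{gathered}
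a\lesssim1,\qquad a\kappa\lesssim\tau\lesssim1,\qquad 1+|G'|^2\lesssim\tau\kappa,\\
1/\tau+|H'|^{1/2}+G^2\lesssim H .
\end{gathered}
\tag{3}
$$
Moreover,
$$
G^2H^\theta\asymp\omega\big(b-2+\theta(\gamma-2),\ \beta_2-2+\theta(\lambda-2)\big).
$$
Condition (E) says exactly that, for $\theta=\theta_n$, these two exponents exceed $\mu$ and $\lambda$ respectively. We can therefore fix $\theta\in(0,\theta_n)$ and $\delta>1$ such that
$$
a^{-\delta}\lesssim G^2H^\theta. \tag{4}
$$

From now on $a,\tau,\kappa,\sigma,H,H',G$ are evaluated at $S$ unless another argument is shown. Let $u=\beta(S)$ be a $C^1$ function of time with values in $H^1(\Omega)$, and suppose that $S$ takes values in a compact subset of $(0,1)$. Define $J$ as in (1), and set
$$
q=\partial_tu+H'(S),\qquad D=\tau|\partial_tS|^2+\frac{|J|^2}{a}+\tau\kappa|\nabla S|^2 .
$$
Since $aH''=a\kappa+\tau$, we have
$$
a\nabla q=J+\nabla u. \tag{5}
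$$
Thus $J\cdot\nabla q=|J|^2/a+(\nabla\partial_tu+\kappa\nabla S)\cdot\nabla u$. Also $q\,\partial_tS=\tau|\partial_tS|^2+\partial_tH$. Adding these gives the identity on which the proof rests:
$$
q\,\partial_tS+J\cdot\nabla q=\partial_t\big(H+\tfrac12|\nabla u|^2\big)+D. \tag{6}
$$
Finally, (3) and the inequality $a|\nabla\partial_tu|^2\le2|J|^2/a+2a\kappa^2|\nabla S|^2$ give
$$
|\partial_tu|^2+|\nabla S|^2+|\nabla G(S)|^2+a|\nabla\partial_tu|^2\le CD. \tag{7}
$$

## 3. Proof of the theorem

Constants $C$ depend only on the data. Constants $C_k$ may also depend on the Galerkin index $k$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

### Step 1. The approximate problem

Consider the Banach space $Y=H^1(\Omega)\cap L^\infty(\Omega)$, its closed subspace $X=V\cap L^\infty(\Omega)$, and the closed sets
$$
B_\eta=\{u\in Y:\ \eta\le u\le\beta(1)-\eta,\ \ \|\nabla u\|_2\le1/\eta\},\qquad\eta>0 .
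$$
Each $B_\eta$ lies in the interior of $B_{\eta/2}$, so $U=\bigcup_\eta B_\eta$ is open in $Y$. If $\Phi$ is smooth on $(0,\beta(1))$, then $u\mapsto\Phi(u)$ is bounded and Lipschitz from $B_\eta$ to $Y$, because
$$
\nabla\Phi(u_1)-\nabla\Phi(u_2)=\big(\Phi'(u_1)-\Phi'(u_2)\big)\nabla u_1+\Phi'(u_2)\nabla(u_1-u_2).
$$
This applies to every smooth function of $S=\beta^{-1}(u)\in(0,1)$.

Put $u_D=\beta(S_D)$ and $q_D=\partial_tu_D+H'(S_D)$. By (H4) and the chain rule, $u_D\in C^1([0,T];H^1(\Omega))$ and $\partial_tu_D=\tau(S_D)\partial_tS_D$ is bounded. Hence
$$
u_D\in C([0,T];Y),\qquad q_D\in C([0,T];H^1(\Omega)),\qquad \sup_t\|q_D(t)\|_Y\le C .
$$

The space $V$ is separable, and $X$ is dense in it by truncation. Choose finite-dimensional spaces $V_1\subset V_2\subset\dots\subset X$ whose union is dense in $V$. Let $S_{0,k}$ be the truncation of $S_0$ to $[\varepsilon_0/k,\,1-\varepsilon_0/k]$. Then $\beta(S_{0,k})\in U$, and $\beta(S_{0,k})-u_D(0)\in X$ by (C).

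For fixed $k$ we seek $u=\beta(S)=u_D+v$ with values in $U$, where $v$ is a $C^1$ curve in $X$, such that $S(0)=S_{0,k}$ and, at every time,
$$
z:=q-q_D\in V_k, \tag{8}
$$
$$
\int_\Omega\big(\varphi\,\partial_tS+J\cdot\nabla\varphi\big)+\int_{\partial_N\Omega}R_0\,\sigma\,\varphi=0\qquad\text{for all }\varphi\in V_k. \tag{9}
$$

We rewrite this as an ordinary differential equation. By the definition of $q$ and by (5),
$$
\partial_tS=\frac{z+q_D-H'}{\tau},\qquad J=a\nabla(z+q_D)-\nabla u .
$$
So (9) says that, for all $\varphi\in V_k$,
$$
\int_\Omega\Big(\frac{z\varphi}{\tau}+a\nabla z\cdot\nabla\varphi\Big)
=\int_\Omega\Big(\frac{H'-q_D}{\tau}\,\varphi+(\nabla u-a\nabla q_D)\cdot\nabla\varphi\Big)-\int_{\partial_N\Omega}R_0\,\sigma\,\varphi .
$$
For given $(t,u)\in[0,T]\times U$, this is a linear system for $z\in V_k$. Its matrix is uniformly positive definite, since $\tau$ is bounded. On each set $[0,T]\times B_\eta$, the matrix and the right-hand side are bounded, continuous, and Lipschitz in $u$ uniformly in $t$. The unique solution $z=Z(t,u)$ therefore has the same three properties. Consequently (8)–(9) is equivalent to
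$$
\dot v=Z(t,u_D+v)-H'\big(\beta^{-1}(u_D+v)\big)+H'(S_D). \tag{10}
$$
For $v\in X$ with $u_D+v\in U$, the right-hand side lies in $X$, because its last two terms cancel on $\partial_D\Omega$.

The Picard–Lindelöf theorem in $X$ now gives a solution on a maximal interval $I\subset[0,T]$ containing $0$. On compact subintervals of $I$, the function $u$ is $C^1$ in $H^1(\Omega)$ and stays in some $B_\eta$. Hence (6) and (7) apply, and the chain rule in time also holds for the trace of $u$.

### Step 2. The estimate

By (8), we may take $\varphi=q-q_D$ in (9). Identity (6) gives
$$
\frac d{dt}\int_\Omega\big(H+\tfrac12|\nabla u|^2\big)+\int_\Omega D
=\int_\Omega\big(q_D\,\partial_tS+J\cdot\nabla q_D\big)-\int_{\partial_N\Omega}R_0\,\sigma\,(q-q_D).
$$
By Young's inequality and (3), the first integral on the right is at most
$$
\frac12\int_\Omega D+\frac12\int_\Omega\Big(\frac{q_D^2}{\tau}+a|\nabla q_D|^2\Big)\le\frac12\int_\Omega D+C\int_\Omega H+C .
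$$
For the boundary integral, let $\Sigma(s)=\int_0^s\sigma(r)\tau(r)\,dr$. Then
$$
R_0\,\sigma\,(q-q_D)=\partial_t\big(R_0\Sigma(S)\big)-\Sigma(S)\,\partial_tR_0+R_0\,\sigma\,(H'-q_D).
$$
The functions $\Sigma$, $\sigma$ and $\sigma H'$ are bounded, since $\sigma$ has compact support in $(0,1)$. So the integral of this expression over $\partial_N\Omega\times(0,t)$ is at most $C$ in absolute value.

At time $0$ we have $H(S_{0,k})\le H(S_0)$, which is integrable by (H6), and $|\nabla\beta(S_{0,k})|\le C|\nabla S_0|$. Integrating in time and applying Gronwall's lemma, we obtain
$$
\sup_{t\in I}\int_\Omega\big(H+|\nabla u|^2\big)+\int_I\int_\Omega D\le C. \tag{11}
$$

### Step 3. The approximate solution is global

Since $V_k$ is finite-dimensional, homogeneity and compactness of its unit sphere give
$$
\|\varphi\|_\infty\le C_k\Big(\int_\Omega|\varphi|^{1/2}\Big)^2\qquad\text{for all }\varphi\in V_k.
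$$
Apply this to $z=\partial_tu+H'-q_D$. By (3) and (11), $\int_\Omega|H'|^{1/2}\le C$. Therefore $\|q\|_\infty\le C_k(1+\|\partial_tu\|_2)$. Using $1/\tau\lesssim H$, we obtain the pointwise inequality
$$
\partial_t\log H(S)=\frac{H'\cdot(q-H')}{\tau H}\le\frac{q^2}{4\tau H}\le C_k\big(1+\|\partial_tu\|_2^2\big).
$$
The right-hand side is integrable over $I$ by (7) and (11), and $H(S_{0,k})$ is bounded. Hence $H(S)\le C_k$ on $\Omega\times I$, so $S$ stays in a compact subset of $(0,1)$.

Together with (11), this shows that $u(t)$ lies in a single $B_\eta$ for all $t\in I$. The right-hand side of (10) is bounded there. Thus $u(t)$ converges in $Y$ to a point of $B_\eta\subset U$ as $t\to\sup I$, and maximality forces $I=[0,T]$.

### Step 4. The mixed derivative

Since $\theta<\min\{1,2/n\}$, the space $H^1(\Omega)$ embeds in $L^{2/(1-\theta)}(\Omega)$. By (4), Hölder's inequality, (11), (3) and (7),
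$$
\int_\Omega a^{-\delta}\le C\,\|G(S)\|_{2/(1-\theta)}^2\Big(\int_\Omega H\Big)^{\theta}\le C\,\|G(S)\|_{H^1(\Omega)}^2\le C\int_\Omega(H+D).
$$
Let $m=2\delta/(1+\delta)\in(1,2)$. Young's inequality gives $|\xi|^m\le a|\xi|^2+a^{-\delta}$ for every $\xi\in\mathbb R^n$. Hence, by (7) and (11),
$$
\int_Q|\nabla\partial_tu|^m\le C\int_Q(H+D)\le C. \tag{12}
$$

### Step 5. The limit

Now write $S_k,u_k,J_k$ for the approximations. By (7) and (11), $u_k$ is bounded in $H^1(Q)\cap L^\infty(0,T;H^1(\Omega))$. The embedding $H^1(Q)\to L^2(Q)$ and the trace map $H^1(Q)\to L^2(\partial Q)$ are compact. Along a subsequence, therefore,
$$
u_k\rightharpoonup u\ \text{ in }H^1(Q),\qquad u_k\to u\ \text{ a.e. in }Q\text{ and a.e. on }\Gamma_N .
$$
The limit satisfies $u\in L^\infty(0,T;H^1(\Omega))$ and $u-u_D\in L^2(0,T;V)$.

Since $\beta^{-1}$ is continuous on $[0,\beta(1)]$, we have $S_k\to S:=\beta^{-1}(u)$ a.e. in $Q$. By Fatou's lemma and (11), $\liminf_k H(S_k)<\infty$ a.e., so $0<S<1$ a.e. The bounds (7), (11) and (12) give
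$$
\nabla S_k\rightharpoonup\nabla S\ \text{ in }L^2(Q),\qquad \nabla\partial_tu_k\rightharpoonup\nabla\partial_tu\ \text{ in }L^m(Q),
$$
where the limits are identified in the sense of distributions. As $\beta$ is Lipschitz, the relation $u=\beta(S)$ also holds for traces. Hence $S_k\to S$ a.e. on $\Gamma_N$.

Weak convergence in $L^r$, for $1<r<\infty$, is preserved under multiplication by a uniformly bounded sequence that converges a.e. The functions $\sqrt a$ and $a\kappa$ are continuous on $(0,1)$ and bounded by (3). It follows that
$$
\sqrt{a(S_k)}\,\nabla\partial_tu_k\rightharpoonup\sqrt{a(S)}\,\nabla\partial_tu
$$
in $L^m(Q)$. This convergence also holds in $L^2(Q)$, where the sequence is bounded by (7) and (11). Applying the same principle to each of the two terms of $J_k$ gives $J_k\rightharpoonup J$ in $L^2(Q)$, with $J$ as in (1).

Let $\varphi\in H^1(0,T;V_j)$ with $\varphi(T)=0$. For $k\ge j$, integrating (9) by parts in time gives
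$$
-\int_QS_k\,\partial_t\varphi-\int_\Omega S_{0,k}\,\varphi(0)+\int_QJ_k\cdot\nabla\varphi+\int_{\Gamma_N}R_0\,\sigma(S_k)\,\varphi=0 .
$$
Let $k\to\infty$. The third term converges by weak convergence, and the others by dominated convergence. This proves (2) for such $\varphi$.

For a general test function $\varphi$, let $\Pi_j$ be the orthogonal projection of $V$ onto $V_j$. Then $\Pi_j\varphi(T)=0$ and $\Pi_j\varphi\to\varphi$ in $H^1(0,T;V)$, so (2) holds for $\varphi$ as well. This proves the theorem. $\qquad\blacksquare$

**Remark (necessity of (C)).** Let $S$ be any weak solution in the sense of [8]. This means that $0\le S\le1$, $u=\beta(S)\in H^1(Q)$, $u-u_D\in L^2(0,T;V)$, $a(S)\nabla\partial_tu\in L^2(Q)$, and (2) holds. The function $\alpha=a\circ\beta^{-1}$ is Lipschitz, since $|a'|\lesssim\tau$. If $A$ is a primitive of $\alpha$, then
$$
\nabla\partial_tA(u)=a(S)\nabla\partial_tu+\partial_tu\,\nabla\alpha(u)\in L^1(Q).
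$$
Hence $A(u)\in C([0,T];W^{1,1}(\Omega))$, and $A(u)=A(u_D)$ on $\partial_D\Omega$ at every time, including $t=0$. Equation (2) forces $S(0)=S_0$, and $A\circ\beta$ is strictly increasing. So (C) holds, and assuming it excludes no case in which a weak solution exists.
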